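\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}}

\begin{document}

\title{\bf On uniqueness and stability\\ of U(1)-charged domain walls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The kink sector of the Friedberg-Lee-Sirlin model in (1+1) dimensions is
studied. It is proved that for all couplings and every nonzero U(1) charge
there is, up to symmetries, exactly one charged kink whose complex field has
no nodes. This solution is the absolute minimum of the energy at its charge,
it is nonlinearly stable, and its frequency strictly decreases with the
charge. The same solution, taken as a plane wall in higher dimensions, is
shown to be unstable at long wavelengths.
\end{abstract}

\section{Introduction}

A domain wall can trap the quanta of other fields, and if there are many of
them, they change the wall itself. A simple setting for this effect is the
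Friedberg-Lee-Sirlin model \cite{FLS}. Lensky, Gani and Kudryavtsev
\cite{LGK} showed that its kink can carry U(1) charge. They gave variational
estimates for such ``topological Q-balls'' and, in a range of couplings, an
exact solution with one particular charge. The linear stability of that
solution was examined by analytical and numerical means in Ref.~\cite{GKKL}.
The question whether it has the least energy in its sector was posed there and
left open. Kim and Nugaev \cite{KN} computed a family of charged kinks
numerically, described it by an effective theory, and identified its highest
frequency with the lowest level of a boson on the kink. They regard these
kinks as absolutely stable, but give no proof. For a different, separable
potential the charged kinks are known in closed form \cite{AG}. Related
equations describe two-component Bose systems, where the existence of
travelling waves has been proved by bifurcation \cite{Maris} and by
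constrained minimization \cite{LM}.

Here we determine the ground state of the kink sector for all couplings and
all charges. The main points are its uniqueness and the inequality
$dQ/d\omega<0$ between the charge and the frequency. This inequality is the
usual stability condition \cite{FLS,VK,GSS}. As far as we know, neither point
has been proved for this model. The profiles are not known explicitly, so we
derive pointwise inequalities for them and use these to bound the second
variation of the energy from below.

\section{Topological Q-balls of least energy}

The model contains a real field $\phi$ and a complex field $\xi$:
$$
{\cal L}=\partial_\mu\xi\,\partial^\mu\xi^*+\frac12\partial_\mu\phi\,
\partial^\mu\phi-h^2\phi^2|\xi|^2-\frac{m^2}{2}(\phi^2-v^2)^2 ,
\qquad h,m,v>0.
\eqno(1)
$$
We put $\phi=vu$, $\xi=v\psi/\sqrt2$, and measure $x$ and $t$ in units of
$1/(mv)$, energy in units of $mv^3$ and charge in units of $v^2$. One
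parameter remains. We use it in three forms:
$$
\rho=\frac hm,\qquad k=\frac{\rho}{\sqrt2},\qquad
s=\frac{\sqrt{1+4\rho^2}-1}{2}<\rho^2 .
\eqno(2)
$$
With the norm and scalar product of $L^2(\mathbb R)$, the energy and the
charge are
$$
E=K[u]+\frac12\|u_t\|^2+\frac12\|\psi_t\|^2+
\frac12\langle\psi,A_u\psi\rangle,\qquad
Q={\rm Im}\int\psi^*\psi_t\,dx,
\eqno(3)
$$
$$
K[u]=\frac12\int\left(u'^2+(1-u^2)^2\right)dx,\qquad
A_u=-\frac{d^2}{dx^2}+\rho^2u^2 .
\eqno(4)
$$
The kink sector consists of the finite-energy configurations with
$u(\pm\infty)=\pm1$, that is,
$(u-\tanh x,\psi,u_t,\psi_t)\in H^1\times H^1\times L^2\times L^2$. Distances
are measured in the norm of this space. We take $Q>0$, since complex
conjugation reverses the charge.

For $u=u(x)$ and $\psi=f(x)e^{i\omega t}$ with $\omega>0$, the field equations
become
$$
u''=2u\,(k^2f^2+u^2-1),
\eqno(5)
$$
$$
f''=(2k^2u^2-\omega^2)f .
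\eqno(6)
$$
We call a solution in the kink sector {\it nodeless} if $f>0$. No symmetry or
monotonicity is assumed. An example, for $k<1$, is the solution of
Ref.~\cite{LGK}:
$$
u=\tanh kx,\qquad f=\frac{\sqrt{1-k^2}}{k\cosh kx},\qquad \omega=k,\qquad
Q=\frac{2}{k^2}-2 .
\eqno(7)
$$

We will prove that the following holds {\it for every $\rho>0$}.

\medskip\noindent
1) {\it A nodeless solution exists if and only if $0<\omega<\sqrt s$. It is
unique up to translation. When it is centered at the origin, $u$ is odd and
increasing, $f$ is even and decreasing in $|x|$, and both depend analytically
on $\omega$.}

\smallskip\noindent
2) {\it Its charge satisfies $dQ/d\omega<0$ and takes every positive value.}

\smallskip\noindent
3) {\it Up to translation and a constant phase of $\psi$, it is the only
configuration of least energy in the kink sector with its charge. This energy
${\cal E}(Q)$ satisfies ${\cal E}'=\omega$ and ${\cal E}''<0$.}

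\smallskip\noindent
4) {\it It is orbitally stable: for each $\varepsilon>0$ there is $\delta>0$
such that any solution starting within $\delta$ of it stays, for all time,
within $\varepsilon$ of the set of its translations and phase rotations.}

\medskip
Let us begin with the existence of a minimum. On any interval $(x_1,x_2)$ the
contribution to $K$ obeys the Bogomolny bound
$$
K_{(x_1,x_2)}[u]\ge\left|\int_{u(x_1)}^{u(x_2)}(1-z^2)\,dz\right| ,
\eqno(8)
$$
so $K\ge4/3$ in the kink sector. Let $\Omega[u]^2$ be the bottom of the
spectrum of $A_u$, with $0\le\Omega\le\rho$. Completing a square in (3) gives
$$
E=K[u]+\Omega Q+\frac12\|u_t\|^2+\frac12\|\psi_t-i\Omega\psi\|^2+
\frac12\langle\psi,(A_u-\Omega^2)\psi\rangle .
\eqno(9)
$$
For $u=\tanh x$ the ground state of $A_u$ is $\cosh^{-s}x$, and $\Omega^2=s$
(cf.\ \cite{LGK,KN}). With the infimum taken over the kink sector, we get
$$
E\ge{\cal E}(Q)\equiv\inf_u\,(K[u]+Q\,\Omega[u]),\qquad
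{\cal E}(Q)\le\frac43+\sqrt s\,Q .
\eqno(10)
$$

Let $u_j$ be a minimizing sequence in (10). We pass to subsequences when
needed. By (8) the $u_j$ are uniformly bounded, and
$\Omega_j=\Omega[u_j]\to\Omega_*\le\sqrt s<\rho$. Hence $\Omega_j^2$ is a
simple eigenvalue, with a positive normalized eigenfunction $e_j$ bounded in
$H^1$. Moreover,
$$
\rho^2-\Omega_j^2\le\rho^2\int(1-u_j^2)e_j^2\,dx
\le\rho^2\,\|1-u_j^2\|\,\max e_j ,
$$
so $\max e_j$ stays away from zero. Translate the maximum to the origin. Then
$u_j\to u$ and $e_j\to e\ne0$ locally uniformly, with $e\in H^1$ and
$A_ue=\Omega_*^2e$. It follows that $\Omega[u]\le\Omega_*$ and
$K[u]\le\lim K[u_j]$.

We have to check that $u$ is still a kink. Its limits at infinity are $\pm1$.
If one of them has the wrong sign, then (8), applied to $u_j$ on a distant
half-line, gives $\lim K[u_j]\ge K[u]+4/3$. Since $\Omega[u]<\rho$, there is a
point with $|u(x_0)|<1$. Put
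$$
T=\tanh|x-x_0|,\qquad \tilde u={\rm sign}(x-x_0)\,\min(|u|,T).
$$
This function is in the kink sector, $\Omega[\tilde u]\le\Omega[u]$, and
$$
K[\tilde u]=K[u]+\frac43-K[\max(|u|,T)]<K[u]+\frac43 .
$$
It would give a value below ${\cal E}(Q)$, which is impossible.

So $u$ attains the infimum, and $K[u_j]\to K[u]$. Therefore $u_j'$ and
$1-u_j^2$ converge strongly in $L^2$. By (8), the $u_j$ then have no zeros
outside a fixed large interval, and there $|u_j-u|\le2|u_j^2-u^2|$. Thus
$u_j-u\to0$ in $H^1$. Consequently $A_{u_j}-A_u\to0$ in norm, $e_j\to e$ in
$H^1$, and the gap above $\Omega_j^2$ stays open.

Put $\omega=\Omega[u]>0$ and $f=(Q/\omega)^{1/2}e$. By (9), the configuration
$(u,f,0,i\omega f)$ has charge $Q$ and energy ${\cal E}(Q)$. In particular,
$(u,f)$ minimizes $K[u]+\frac12\langle f,A_uf\rangle+Q^2/(2\|f\|^2)$, whose
Euler equations are (5)-(6).

Finally, take any configurations in the kink sector with $Q_j\to Q$ and
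$E_j\to{\cal E}(Q)$. Then $u_j$ is a minimizing sequence, and the last three
terms of (9) tend to zero. Because of the gap, $\psi_j=c_je_j+o(1)$ in $H^1$,
and the value of the charge gives $|c_j|^2\to Q/\omega$. So we have shown that
{\it the minimum is attained at every $Q>0$, and every such sequence has a
subsequence which converges, after translations and phase rotations, to a
nodeless solution of least energy.}

\section{Nodeless solutions with given frequency}

We now show that a nodeless solution is symmetric, monotone, and determined by
$\omega$. We use the methods of moving planes \cite{GNN} and of sliding
\cite{BN}.

By (5), $|u|$ cannot have a maximum with $|u|\ge1$, so $|u|<1$. If
$\omega\ge\rho$, then (6) makes the positive function $f$ strictly concave on
the whole line, which is impossible. Hence
$\kappa\equiv\sqrt{2k^2-\omega^2}>0$. The vacua are then hyperbolic equilibria
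of (5)-(6), so $1-u^2$, $f$ and their derivatives decay exponentially. The
zeros of $u$ are simple, and between them $(|u|,f)$ also solves (5)-(6).

For two positive solutions with the same $\omega$, the differences
$a=u_2-u_1$ and $b=f_1-f_2$ satisfy
$$
a''=c_{11}a-c_{12}b,\qquad b''=c_{22}b-c_{21}a,
\eqno(11)
$$
$$
c_{11}=2(k^2f_2^2+u_1^2+u_1u_2+u_2^2-1),\qquad c_{12}=2k^2u_1(f_1+f_2)>0,
$$
$$
c_{22}=2k^2u_1^2-\omega^2,\qquad c_{21}=2k^2f_2(u_1+u_2)>0 .
$$
This has two consequences.

\smallskip\noindent
(A) Let $a,b\ge0$ on an interval. Then either $a\equiv b\equiv0$, or both are
positive inside it and neither vanishes together with its derivative at a
finite end point. This is the strong maximum principle with Hopf's lemma. It
remains true for $u_1=|u|$ if $u_2>0$ inside the interval, because $a>0$ at
the corners of $|u|$.

\smallskip\noindent
(B) Let both solutions be close to $(1,0)$ on an interval or a half-line, so
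that $c_{11}>c_{12}$ and $c_{22}>c_{21}$. If $a,b\ge0$ at the ends, then
$a,b\ge0$ throughout. Indeed, at a negative minimum of $\min(a,b)$ the smaller
function would have a negative second derivative.

\smallskip
Place the largest zero of $u$ at the origin. Choose $\ell$ so that $(|u|,f)$
is close to $(1,0)$ for $|x|\ge\ell$. For $\lambda\ge0$ and $x\le\lambda$ put
$$
a=u(2\lambda-x)-|u(x)|,\qquad b=f(x)-f(2\lambda-x).
$$
For large $\lambda$ these are positive on $[-\ell,\ell]$, and by (B) they are
nonnegative for all $x\le\lambda$. Let $\lambda_0\ge0$ be the least number
such that $a,b\ge0$ for every $\lambda\ge\lambda_0$. If $\lambda\ge\lambda_0$
and $\lambda>0$, then $a(0)>0$. So (A) gives $a,b>0$ for $x<\lambda$, and
$u'(\lambda)>0>f'(\lambda)$. If $\lambda_0$ were positive, the inequalities
$a,b\ge0$ would therefore persist on $[-\ell,\lambda]$ for slightly smaller
$\lambda$, and (B) would extend them to $x<-\ell$. Hence $\lambda_0=0$. At
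$\lambda=0$ we have $a(0)=a'(0)=0$, so $a\equiv b\equiv0$. Thus $u$ is odd,
$f$ is even, and $u'>0>f'$ for $x>0$.

Next take two centered nodeless solutions with the same $\omega$, numbered so
that $f_1(0)\ge f_2(0)$. For $x\ge0$ put
$$
a=u_2(x+\lambda)-u_1(x),\qquad b=f_1(x)-f_2(x+\lambda).
$$
As before, $a,b\ge0$ for large $\lambda$. For every $\lambda>0$ both $a(0)$
and $b(0)$ are positive. So, whenever $a,b\ge0$, they are positive on
$[0,\ell]$ by (A), and (B) allows $\lambda$ to be decreased. We reach
$\lambda=0$ and get $u_2\ge u_1$. But (6) implies
$\int_0^\infty(u_2^2-u_1^2)f_1f_2\,dx=0$. Hence $u_1=u_2$, and $f_1=f_2$ by
(5). This proves uniqueness at given $\omega$.

\section{Inequalities for the profiles}

In this section and the next, $x\ge0$. Equations (5)-(6) have the first
integral
$$
u'^2+f'^2=(1-u^2)^2+(2k^2u^2-\omega^2)f^2 .
\eqno(12)
$$
We introduce the notation
$$
n=1-u^2,\quad R=n-k^2f^2,\quad w=-\frac{f'}{f},\quad r=\frac wu,\quad
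\tau=\frac{u'}{n},\quad y=\frac{R}{u'} .
\eqno(13)
$$
The functions $r$ and $\tau$ are smooth, even and positive, including at
$x=0$. The equations of motion give
$$
u''=-2uR,\qquad R'=-2uu'+2k^2wf^2,\qquad w'=\omega^2+w^2-2k^2u^2 .
\eqno(14)
$$
Put $\eta=f'^2-ff''$ and $B=\kappa^2f^2-f'^2$. From (6) and (12),
$$
\begin{gathered}
\eta=f^2w'=n^2(1-\tau^2),\qquad \eta+B=2k^2nf^2,\\
\eta'=-4k^2uu'f^2,\qquad B'=-4k^2nwf^2 .
\end{gathered}
\eqno(15)
$$
Both $\eta$ and $B$ decrease to zero, so both are positive. Hence $w$
increases to a finite limit, which equals $\kappa$ by (14). Also,
$\Phi=u'-R$ satisfies $\Phi'=2u\Phi-2k^2wf^2$. If $\Phi$ were nonpositive at
some $x>0$, it would decrease from there on and could not tend to zero.
Altogether, for $x>0$,
$$
\tau<1,\qquad y<1,\qquad 0<w'<2k^2n,\qquad r(\infty)=\kappa .
\eqno(16)
$$
The first inequality gives $u<\tanh x$. Since $f$ is the ground state of
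$A_u$, it follows that $\omega<\sqrt s$.

Let us compare $r$ with $k$. From (14),
$$
(u^2r')'=2u^2\Lambda,\qquad \Lambda=r(w'+R)-2k^2u' .
\eqno(17)
$$
By (15), $R=n-k^2n^2(1-\tau^2)/w'$, so $\Lambda$ increases with $w'$ at fixed
$u,r,\tau$. Since $ur'=w'-r\tau n$, the difference $\Lambda-\Lambda_0$ has the
sign of $r'$, where
$$
\Lambda_0=\frac n\tau\left[r(\tau-r)-(k^2-r^2)(1+\tau^2)\right]
\eqno(18)
$$
is the value of $\Lambda$ at $w'=r\tau n$. At a critical point of $r$, the
last equation in (14) gives $r\tau=\omega^2+(r^2-\kappa^2)u^2/n$, so that
$$
\Lambda=\frac n\tau\left[\omega^2-k^2+(r^2-\kappa^2)\frac{u^2}{n}
+(r^2-k^2)\tau^2\right].
\eqno(19)
$$
At such a point $r''=2\Lambda$ if $x>0$. The origin is also a critical point,
and there $3r''=2\Lambda$. If $\omega\le k$, then $\kappa\ge k$, and (19)
excludes a minimum with $r<k$. If $\omega\ge k$, then $\kappa\le k$, and (19)
excludes a maximum with $r>k$. For $\omega>k$ it also excludes a maximum with
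$r=k$. As $r(\infty)=\kappa$, we get
$$
r\ge k\ \ \mbox{if}\ \omega<k,\qquad r\equiv k\ \ \mbox{if}\ \omega=k,\qquad
r<k\ \ \mbox{if}\ \omega>k .
\eqno(20)
$$

For the rest of this section let $\omega>k$. We show first that $r'\ge0$.
Differentiating $\Lambda$ and using (14) and $k^2f^2=n-R$, we find
$$
\Lambda'=r'(w'+R)+2u\left[r\Lambda+2(k^2-r^2)R-nr(\tau-r)\right].
\eqno(21)
$$
Consider a point where $r'<0$ and $\Lambda=0$. There $w'+R=2k^2u'/r>0$. Also
$\Lambda_0>0$, that is, $r(\tau-r)>(k^2-r^2)(1+\tau^2)$. The bound $w'<2k^2n$
gives $2R<n(1+\tau^2)$. Since $r<k$, both terms in (21) are negative, so
$\Lambda'<0$ at such a point.

Now suppose that $r'<0$ somewhere. As $u^2r'$ vanishes at the origin, (17)
shows that there is a point where $r'<0$ and $\Lambda<0$. Beyond it, $u^2r'$
decreases for as long as $\Lambda<0$. At a first zero of $\Lambda$ we would
have $r'<0$ and $\Lambda'\ge0$, which has just been excluded. So $u^2r'$
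decreases forever and $r\to-\infty$, a contradiction. Thus $r'\ge0$.

The inequality we need concerns the function $\Theta$ defined by
$$
D=\eta-B=2(nR-u'^2),\qquad \Theta=\frac{D}{u'}=2n(y-\tau).
\eqno(22)
$$
It is smooth and even, and
$\Theta_0\equiv\Theta(0)=(\omega^2-\kappa^2)f(0)^2/u'(0)>0$. By (16),
$\Theta<2n$, so its upper limit at infinity is at most zero. From (14) and
(15),
$$
\left(\frac1\tau\right)'=\frac{u\Theta}{u'},\qquad \Theta'=2uM,\qquad
M=y\Theta-2k^2f^2\left(1-\frac r\tau\right),
\eqno(23)
$$
and $y'=2u(y^2-1)+2k^2wf^2/u'$. At a critical point $x>0$ of $\Theta$ we have
$M=0$, and therefore
$$
M'=\Theta\left[2u(y^2-1)+2wy+\frac{4k^2wf^2}{u'}\right]+\frac{2k^2f^2r'}{\tau}.
$$
The condition $M=0$ and the relation $k^2f^2=n(1-\tau y)$ give
$$
\frac{4k^2wf^2}{u'}=\frac{2u}{n}(2k^2f^2-y\Theta)=4u(1-y^2),
$$
so that
$$
M'=2\Theta\left[u(1-y^2)+wy\right]+\frac{2k^2f^2r'}{\tau}.
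$$
If $\Theta>0$ at this point, then $0<\tau<y<1$, and $M'>0$. Hence $\Theta$ has
no positive local maximum at $x>0$, and
$$
\Theta(x)\le\Theta_0\qquad\mbox{if}\ \omega>k .
\eqno(24)
$$

\section{Variational bound for small deformations}

Linearization of (5)-(6) gives the operator
$$
L=\begin{pmatrix}
-\partial_x^2+6u^2-2+2k^2f^2 & 4k^2uf\\
4k^2uf & -\partial_x^2+2k^2u^2-\omega^2
\end{pmatrix}.
\eqno(25)
$$
It satisfies $L(u',f')=0$ and $L(0,f)=(4k^2uf^2,0)$. In this section integrals
run over $(0,\infty)$. We put $N=\int f^2$, so that $Q=2\omega N$. For real
$p,g\in H^1$, with $p$ odd and $g$ even, let $S[p,g]$ be the quadratic form of
$L$ on the half-line. The second variation of the energy at fixed charge is
\cite{FLS}
$$
H[p,g]=S[p,g]+\frac{4\omega^2}{N}\left(\int fg\right)^2 .
\eqno(26)
$$
Put $\beta=g(0)/f(0)$. We will show that there is a constant $\Delta>0$ such
that
$$
H[p,g]\ge\Delta\beta^2,\qquad\mbox{and}\qquad S[p,g]\ge0\ \ \mbox{if}\ \beta=0 .
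\eqno(27)
$$

By density it is enough to take smooth $p,g$ with compact support. We divide
by the translation mode, as is done for two-component walls in
Ref.~\cite{ABCP}. Here $f'$ vanishes at the origin, so a multiple of $f$ has
to be split off first:
$$
p=u'P,\qquad g=\beta f+f'G .
$$
The functions $P$ and $G$ are smooth and odd. At large $x$ they equal $0$ and
$\beta/w$. Integration by parts therefore produces no boundary terms, and the
two relations after (25) give
$$
S=\int\left[u'^2P'^2+f'^2G'^2+W(P-G)^2+2\beta\eta P'\right],\qquad
\int fg=\beta N-\frac12\int f^2G',
\eqno(28)
$$
where $W=-4k^2uu'ff'=-w\eta'>0$. This proves the second part of (27).

Now take a number $\gamma$ and a smooth, exponentially decaying trial function
$J(x)$ with $J(0)=\gamma f(0)^2$. We use the elementary inequalities
$$
W(P-G)^2\ge2\beta J'(P-G)-\frac{\beta^2J'^2}{W},\qquad
\frac{4\omega^2}{N}\left(\int fg\right)^2\ge
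4\gamma\beta\int fg-\frac{\gamma^2\beta^2N}{\omega^2}.
$$
After the term with $J'(P-G)$ is integrated by parts, $P$ and $G$ enter only
through
$$
u'^2P'^2+2\beta(\eta-J)P'+f'^2G'^2+2\beta(J-\gamma f^2)G' .
$$
Minimizing this at each point, we get $H\ge\Delta\beta^2$ with
$$
\Delta=\left(4\gamma-\frac{\gamma^2}{\omega^2}\right)N-\int I,\qquad
I=\frac{(\eta-J)^2}{u'^2}+\frac{(J-\gamma f^2)^2}{f'^2}+\frac{J'^2}{W}.
\eqno(29)
$$
It remains to choose $J$ so that $\Delta>0$. There are three cases.

\smallskip\noindent
$\bullet$ For $\omega<k$ we take $J=\eta$, $\gamma=\omega^2$. Put
$$
Y=\eta-\omega^2f^2=f^2(w'-\omega^2)=f^2(w^2-2k^2u^2).
$$
Then $\eta'=Y'-2\omega^2wf^2$, and
$$
I=\frac{Y(w'-\omega^2)}{w^2}-\frac{\eta'}{w}
=\omega^2f^2\left(1+\frac{2k^2}{r^2}\right)-\left(\frac Yw\right)' .
$$
The ratio $Y/w=uf^2(r-2k^2/r)$ vanishes at both ends. Hence
$$
\Delta=2\omega^2\int f^2\left(1-\frac{k^2}{r^2}\right).
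\eqno(30)
$$
This is positive by (20), since $r(\infty)=\kappa>k$.

\smallskip\noindent
$\bullet$ For $\omega=k$ we have $r\equiv k$, and (30) gives zero. Take
instead $J=\eta+\varepsilon J_1$, where $J_1\ge0$ is a nonzero smooth function
with compact support in $(0,\infty)$. In this case $Y/f'^2=-1$ and
$\eta'/W=-1/w$, so
$$
\left.\frac{d\Delta}{d\varepsilon}\right|_{\varepsilon=0}
=2\int\left(J_1+\frac{J_1'}{w}\right)=2\int J_1\left(1+\frac{w'}{w^2}\right)>0 .
$$
Thus $\Delta>0$ for small $\varepsilon>0$.

\smallskip\noindent
$\bullet$ For $\omega>k$ we take $J=B$, $\gamma=\kappa^2$. The middle term of
$I$ equals $f'^2$. By (15), (22) and (23), the other two terms are
$$
\frac{D^2}{u'^2}=\frac Du\left(\frac1\tau\right)',\qquad
\frac{B'^2}{W}=-\frac{B'}{u\tau}=\frac{D'}{u\tau}+4k^2nf^2 .
$$
As $D/\tau=n\Theta$, we have $I=f'^2+4k^2nf^2+(n\Theta)'/u$. Next,
$$
f'^2+4k^2nf^2-D=f'^2+\eta+3B=3\kappa^2f^2-(ff')',
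$$
$$
\frac{(n\Theta)'}{u}+D=\left(\frac{n\Theta-\Theta_0}{u}\right)'
+(\Theta-\Theta_0)\frac{u'}{u^2}.
$$
The sum of these two lines is $I$. By (24) the last term is nonpositive. The
function $(n\Theta-\Theta_0)/u$ vanishes at the origin, and by (24) it is at
most $-\Theta_0u$. Integrating up to a point that tends to infinity, we get
$\int I\le3\kappa^2N-\Theta_0$. Since $\kappa<\omega$,
$$
\Delta\ge\kappa^2N\left(1-\frac{\kappa^2}{\omega^2}\right)+\Theta_0>0 .
\eqno(31)
$$
So (27) holds for every nodeless solution.

It follows that $L$ has no zero mode with $p$ odd and $g$ even. Indeed, let
$L(p,g)=0$. Since $S[0,f]=0$, we have $S[p,g-\beta f]=0$. By (27) this pair
minimizes $S$ among the pairs whose second component vanishes at the origin.
Hence, for $x>0$,
$$
0=L(p,g-\beta f)=-\beta\,(4k^2uf^2,0).
$$
So $\beta=0$, and $p(0)=g(0)=g'(0)=0$. The Wronskian $u'p'-u''p+f'g'-f''g$ is
constant and vanishes at infinity. This gives $p'(0)=0$, and therefore
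$p\equiv g\equiv0$.

\section{Stability of topological Q-balls and plane walls}

We can now prove statements 1)-4). Let ${\cal O}$ be the set of frequencies of
nodeless solutions. It is nonempty by Section II and lies in $(0,\sqrt s)$ by
Section IV.

The set ${\cal O}$ is open. The essential spectrum of $L$ begins at
$\min(4,\kappa^2)>0$, and there is no zero mode among odd-even pairs. So
$L:H^2\to L^2$ is invertible on such pairs, and the implicit function theorem
continues each solution analytically in $\omega$. The continued $f$ is an
eigenfunction of $A_u$ with eigenvalue close to the simple isolated lowest
one. It is therefore the ground state, and remains positive.

The set ${\cal O}$ is also closed in $(0,\sqrt s)$. Let $\omega_j\in{\cal O}$
tend to $\omega\in(0,\sqrt s)$. By (12), $u_j'(0)^2+\omega_j^2f_j(0)^2=1$.
Hence a subsequence converges locally to a bounded solution which is monotone
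for $x>0$ and satisfies (12). Its limit at $+\infty$ is an equilibrium, and by
(6) and (12) this equilibrium is $(1,0)$. If $f(0)=0$, then $u=\tanh x$, and
$f_j/f_j(0)$ tends to a bounded positive solution of $A_ue=\omega^2e$. Such a
solution decays because $\omega<\rho$, so $\omega^2=s$, which was excluded.
Thus the limit is nodeless. We conclude that ${\cal O}=(0,\sqrt s)$, and
statement 1) is proved.

Let a dot denote $\partial/\partial\omega$. Differentiating (5)-(6) gives
$L(\dot u,\dot f)=(0,2\omega f)$. Take
$$
p=\dot u,\qquad g=\dot f+cf,\qquad c=-\frac{\dot N}{2N}-\frac{1}{2\omega}.
$$
Then $\int_0^\infty fg\,dx=-N/(2\omega)$ and
$S=\omega\dot N+4c\,\omega N=-\omega\dot N-2N$. Hence
$$
H[p,g]=S[p,g]+N=-\frac12\,\frac{dQ}{d\omega}.
\eqno(32)
$$
By (27), $H>0$ if $\beta\ne0$, and $H\ge N>0$ if $\beta=0$. In both cases
$dQ/d\omega<0$. Every positive charge occurs by Section II, so statement 2) is
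proved.

There is thus exactly one centered nodeless solution with a given charge. By
Section II every configuration of least energy coincides with it, up to
translation and phase. The function ${\cal E}(Q)$ is then analytic. By (10)
its graph lies below the line $Q'\mapsto K[u]+\omega Q'$ and touches it at
$Q'=Q$. Hence ${\cal E}'=\omega$ and ${\cal E}''=d\omega/dQ<0$, which proves
statement 3).

For statement 4) we use the argument of Cazenave and Lions \cite{CL}. The field
equations are semilinear wave equations with polynomial nonlinearity. In one
space dimension they are locally well posed in the kink sector and conserve
$E$ and $Q$. The energy bounds the first derivatives in $L^2$, so
$\|u-\tanh x\|$ and $\|\psi\|$ grow at most linearly in time, and the
solutions are global. Suppose that statement 4) fails. Then there are initial
data tending to the soliton, and times $t_j$ at which the solutions are at
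distance at least $\varepsilon$ from its orbit. The configurations at these
times have $Q_j\to Q$ and $E_j\to{\cal E}(Q)$. By Section II and statement 3),
a subsequence approaches the orbit. This contradiction proves statement 4).

The situation changes if the solution is extended to a plane wall in two or
three space dimensions. Since $S[0,f]=0$ while $L(0,f)\ne0$, the operator $L$
is not nonnegative. Denote its lowest eigenvalue by $-q_c^2<0$. Consider
perturbations
$$
\delta u=p\,e^{\lambda t}\cos qx_\perp,\qquad
\delta\psi=(g+i\chi)\,e^{i\omega t}e^{\lambda t}\cos qx_\perp ,
$$
where $x_\perp$ is a coordinate along the wall. The linearized equations are
$$
(L+q^2+\lambda^2)(p,g)=(0,2\omega\lambda\chi),\qquad
(A_u-\omega^2+q^2+\lambda^2)\chi=-2\omega\lambda g .
\eqno(33)
$$
Recall that $A_u\ge\omega^2$. For $q>0$ and $\lambda\ge0$ we can eliminate
$\chi$, and are left with the self-adjoint operator
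$$
L+q^2+\lambda^2+{\rm diag}\left(0,\;
4\omega^2\lambda^2(A_u-\omega^2+q^2+\lambda^2)^{-1}\right).
$$
Its last term is nonnegative, so its essential spectrum lies above
$\min(4,\kappa^2)$. The bottom of its spectrum is continuous in $\lambda$,
equals $q^2-q_c^2$ at $\lambda=0$, and is positive for large $\lambda$. Hence,
for each $0<q<q_c$, zero is an eigenvalue at some $\lambda>0$, and there is a
growing mode.

For $q\ge q_c$, allow $\lambda$ and $p,g,\chi$ in (33) to be complex. The
scalar product with the normalized vector $(p,g,\chi)$ gives
$\lambda^2+ic_1\lambda+c_2=0$, with $c_1$ real and $c_2\ge0$. Both roots are
purely imaginary. So {\it every such charged plane wall has growing modes at
all wave numbers $0<q<q_c$, and none at $q\ge q_c$.} This is a transverse
instability of the Zakharov-Rubenchik type \cite{ZR}; a general criterion of
this kind is given in Ref.~\cite{RT}.

\section{Conclusion}

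We have proved that the kink of the model (1) binds any charge at any
coupling, and that it has a single ground state at each charge. In the
original units these states fill the frequency interval
$$
0<\omega^2<\frac{m^2v^2}{2}\left(\sqrt{1+4h^2/m^2}-1\right),
$$
whose upper end agrees with Ref.~\cite{KN}. The uniqueness of these states and
the inequality $dQ/d\omega<0$ on the whole interval are the main new results.
They show that the family has no cusp in the $(Q,E)$ plane and no unstable or
metastable part. The critical charges found for the kink sector in
Ref.~\cite{LGK} are properties of the trial functions and not of the model.

The exact solution (7) is a member of this family. Hence, for $h^2<2m^2$,
every configuration in the kink sector with charge $2v^2(2m^2/h^2-1)$
satisfies
$$
E\ge\frac{2\sqrt2}{3}\,hv^3\left(\frac{4m^2}{h^2}-1\right),
$$
with equality only on that solution and its images under translation and phase
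rotation. This answers the question of absolute stability posed in
Ref.~\cite{GKKL}.

The frequency of the exact solution is also the point where our choice of
trial function changes, and where the sign of $dQ/d\omega$ is most delicate.
In the effective theory of Ref.~\cite{KN} for $h\ll m$, the Q-ball charge is
proportional to $\omega\sqrt{2k^2-\omega^2}$ at $\omega\ge k$, and its
derivative vanishes at $\omega=k$. For the charged kink in the full model the
derivative is strictly negative there too.

All our statements are classical. We have not treated solutions in which $f$
has nodes, the non-topological sector, or the decay of perturbations in time.
The instability of the plane wall has been established at the linear level. It
suggests that the charge on a large closed wall will gather into lumps, but
the final state of this process remains to be found.

\end{document}
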